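# Quadratic upper bound on the localization length of two interacting kicked rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two kicked rotators with random rotation phases and a random interaction of finite radius. We prove that the quasienergy spectrum is pure point for every kick strength $k$, with no smallness condition on the interaction. The localization length of the pair is at most of order $l_1^2\ln^3 l_1$, where $l_1=k^2/2$, and the decay length in the relative coordinate is at most of order $l_1$. Up to logarithms, this is the upper half of the scaling law proposed on heuristic and numerical grounds. For one rotator we prove that the localization length does not exceed $k^2/2+O(k^{-2})$.

## I. INTRODUCTION

In a classically chaotic system, quantum interference can stop the diffusion in action. The standard example is the kicked rotator [2], which Fishman, Grempel and Prange related to Anderson localization [3]. For a kick of strength $k\gg1$ its steady state extends over $l_1=k^2/2$ levels, and its eigenfunctions are found to decay on about half of this length [4].

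An interaction changes the picture already for two particles. Shepelyansky argued that a pair of size $l_1$, with on-site interaction $U$, travels a distance

$$l_c\sim U^2l_1^2 , \tag{1.1}$$

and Imry obtained the same law by a scaling argument [5]. Borgonovi and Shepelyansky [1] tested it on two kicked rotators. They saw a clear enhancement, but their fit of the exponent gave $1.44\pm0.29$. For particles in a disordered chain, later numerical studies have disagreed on the size of the effect and on its scaling [6,7].

The rigorous results do not reach the regime of (1.1). Localization of several particles is known for strong disorder or sufficiently weak interaction [8]. For one rotator with quadratic phases it is known for weak kicks [9]. Recent one-particle results at arbitrary coupling cover the nearest-neighbour version of the model of [3] (Ref. [10]), random chains with power-law hopping [11], and the planar Anderson model [12]. Localization lengths have also been determined for random band and block matrices [13]. For a strongly interacting pair with $l_1\gg1$, we know of no proof even that $l_c$ is finite.

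Here we prove, for a model with random phases and $l_1\ge 2$, that

$$l_c\le C\,(l_1+gR\,l_1^2)\,\ln^3(Rl_1). \tag{1.2}$$

In this formula $R$ is the radius of the interaction, $g$ measures its strength, and $C$ is a numerical constant. For the random on-site interaction used in [1] one has $g=R=1$. We do not prove a matching lower bound.

The reason for (1.2) is the following. At fixed quasienergy the pair is equivalent to one particle on the sites where the interaction acts, with jumps of length about $l_1$. We give the amplitudes a weight $e^{\mu n}$. Over a distance $L$ this gains a factor $e^{-\mu L}$. The price is a certain determinant, whose logarithm we show cannot increase on average when the random phases are switched on. A sum rule bounds this logarithm by about $gRl_1^2\mu^2L$, and optimizing over $\mu$ gives (1.2).

The closest earlier argument is in [12]. There the form $\frac12\sum|W_{xy}|^2(f_x-f_y)^2$ of a symmetric scattering matrix $W$ is shown not to increase on average when a channel is closed with a uniform phase. That statement is the second-order term of our Lemma 2; the full nonlinear inequality is what gives a decay rate. The weight is the imaginary gauge field of Hatano and Nelson, used in the spirit of McBryan and Spencer [14]. The reduction to the interacting sites follows von Oppen, Wettig and Müller [6]. We also use fractional moments [15] and rank-one spectral averaging [16].

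Section II defines the model and states the results. Section III treats the average over phases. Section IV deals with one rotator and Section V with the pair. Section VI discusses what remains open.

## II. THE MODEL WITH RANDOM PHASES

One rotator evolves on $\ell^2(\mathbb Z)$ by

$$F=DK,\qquad K=e^{-ik\cos\theta},\qquad D={\rm diag}(w_n), \tag{2.1}$$

where the $w_n$ are independent and uniform on the unit circle.

For two rotators we take symmetric states, with orthonormal basis $e_x$, $x=(x_1,x_2)$, $x_1\le x_2$. The interaction acts on the strip $X=\{x:x_2-x_1\le b\}$, and $R=2b+1$. The Floquet operator is

$$S=e^{i\eta}\,(F\otimes F), \tag{2.2}$$

where $\eta$ is diagonal and vanishes outside $X$. On $X$ the phases $\eta_x$ are independent of each other and of $D$. They have the wrapped Cauchy densities

$$\frac1{2\pi}\frac{1-|\rho_x|^2}{|e^{i\eta}-\rho_x|^2},\qquad |\rho_x|<1,\qquad g_x=\frac{|1-\rho_x|^2}{1-|\rho_x|^2}\le g . \tag{2.3}$$

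For $\rho_x=0$ the phase is uniform and $g=1$. With $R=1$ this is the interaction of Section III of [1] at $U=\pi$. For $\rho_x=e^{iU-\Gamma}$ it is a constant $U$ plus Cauchy noise of any width $\Gamma>0$.

Ref. [1] used random rotation phases and random interaction phases separately, while we use both. We also drop its constraints that $w_n=w_{-n}$ and, for $R>1$, that $\eta_x$ depend on $x_1$ alone.

Put $\ell=2+k^2$. The letters $C,c$ denote positive numerical constants, which may change from line to line.

**Theorem 1.** *For every $k>0$, $F$ almost surely has pure point spectrum. If $P_a$ are its eigenprojections and $Q(n,m)=\sum_a|\langle e_m,P_ae_n\rangle|$, then*

$$\mathbb E\sup_t|\langle e_m,F^te_n\rangle|\le\mathbb E\,Q(n,m)\le C\ell\,e^{-|n-m|/(C\ell)} . \tag{2.4}$$

*There is a basis of eigenfunctions with $\limsup_{|n|\to\infty}|n|^{-1}\ln|\psi(n)|\le-\gamma(k)$, where*

$$\gamma(k)=\max_{\mu>0}\Big(\mu-\frac{k^2}8\sinh^2\mu\Big)=\frac2{k^2}+O(k^{-6}). \tag{2.5}$$

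Let $\mathcal H_X$ be the closed span of the vectors $S^te_x$, $x\in X$, $t\in\mathbb Z$. States orthogonal to it never feel the interaction.

**Theorem 2.** *For every $k>0$, $R$ and $g<\infty$, $S$ almost surely has pure point spectrum. The space $\mathcal H_X$ has an orthonormal basis of eigenfunctions satisfying*

$$|\Psi(y)|\le C_\Psi\exp\Big(-\frac{|y_1+y_2|}{\xi_+}-\frac{|y_1-y_2|}{\xi_-}\Big), \tag{2.6}$$

*with $\xi_+=C(\ell+gR\ell^2)\ln^3(R\ell)$ and $\xi_-=C\ell$.*

By conditioning on the $\rho_x$, the theorem extends to mixtures of the laws (2.3). These include every strictly positive real-analytic density $\sum_jp_je^{ij\eta}$, such as a wrapped Gaussian. Indeed, $\sum_jp_jr^{-|j|}e^{ij\eta}$ is still a density for some $r<1$. Taking it as the density of $\arg\rho_x$, with $|\rho_x|=r$, reproduces the given law with $g=(1+r)/(1-r)$.

## III. THE AVERAGE OVER PHASES

In this section $W$ is any symmetric unitary matrix on a finite set $I$, and $w_x$, $x\in I$, are independent uniform phase factors. We write $P_\Lambda$ for the projection on $\Lambda\subset I$ and $\mathbb E_J$ for the average over $w_x$, $x\in J$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Integrals over the circle are normalized.

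Define

$$G_\Lambda=[P_\Lambda(w^{-1}-W)P_\Lambda]^{-1},\qquad W^\Lambda=P_{\Lambda^c}(W+WG_\Lambda W)P_{\Lambda^c}. \tag{3.1}$$

The inverse is taken on $\Lambda$ and extended by zero. It exists almost surely, because $\det(1-wP_\Lambda WP_\Lambda)$ is a nonzero polynomial.

If $a=wWa$ on $\Lambda$, then $W^\Lambda$ maps $P_{\Lambda^c}a$ to $P_{\Lambda^c}Wa$. Since $|a_x|=|(Wa)_x|$ on $\Lambda$, the symmetric matrix $W^\Lambda$ is again unitary.

The operations (3.1) are Schur complements, so sites can be eliminated one at a time. For $J\subset\Lambda$, the block $P_JG_\Lambda P_J$ is the matrix $G_J$ built from $W^{\Lambda\setminus J}$. In particular $G_\Lambda(x,x)=w_x/(1-dw_x)$ with $|d|\le1$, so $|G_\Lambda(x,x)|\ge1/2$.

We use Kolmogorov's theorem [17]. For a complex measure $\nu$ on the circle, $r<1$ and $0<s\le1/2$, it states that

$$\int d\lambda\,\Big|\int\frac{d\nu(\zeta)}{1-r\lambda\zeta}\Big|^s\le C\|\nu\|^s . \tag{3.2}$$

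The following consequence is a bound of a standard type [15].

**Lemma 1.** *Let $J\subset\Lambda$ and $0<s\le1/2$. Let the matrix $A$ and the vector $a=P_Ja$ be independent of the phases in $J$. Then*

$$\mathbb E_J\|AP_JG_\Lambda a\|^s\le C\|A\|_2^s\|a\|^s, \tag{3.3}$$

$$\mathbb E_J\|P_{\Lambda^c}WG_\Lambda a\|^s\le C|J|\,\|a\|^s. \tag{3.4}$$

*Proof.* On $J$ we have $G_\Lambda=(1-wB)^{-1}w$, with a contraction $B$ independent of these phases. Multiply all of them by a common uniform factor $\lambda$, which preserves their law. By unitary dilation, $\langle a',(1-zwB)^{-1}wa\rangle$ is an integral as in (3.2) with $\|\nu\|\le\|a'\|\|a\|$. With Fatou's lemma this proves (3.3) when $A$ has one row.

For general $A$, take $a'=P_JA^*\omega$ with a standard complex Gaussian vector $\omega$. Then use $\mathbb E|\langle\omega,v\rangle|^s\ge c\|v\|^s$ and $\mathbb E\|A^*\omega\|^s\le\|A\|_2^s$.

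The vector $\psi=G_\Lambda a$ satisfies $P_\Lambda W\psi=\bar w\psi-a$. Hence

$$\|P_{\Lambda^c}W\psi\|^2=\|\psi\|^2-\|\bar w\psi-a\|^2\le2\|a\|\|P_J\psi\|,$$

and (3.3) with $A=P_J$ gives (3.4). ∎

For a real diagonal matrix $f$ write $W_f=e^fWe^{-f}$, and set

$$\Delta(W,f)=\det\frac{1+W_f^*W_f}2 .$$

We have $\Delta\ge1$, because the singular values of $W_f$ have product one. The next lemma is the main tool of the paper.

**Lemma 2.** *For $0<s\le1/4$,*

$$\mathbb E\ln\Delta(W^\Lambda,f)\le\ln\Delta(W,f),\qquad \mathbb E\,\Delta(W^\Lambda,f)^{s/2}\le e^{Cs^2|\Lambda|}\Delta(W,f)^{s/2}. \tag{3.5}$$

*Proof.* By iteration it suffices to eliminate one site $n$, with phase factor $w$. Multiplying $W$ by a constant phase changes neither side of (3.5). We may therefore write $W=(M-i)(M+i)^{-1}$ with $M$ real symmetric. Then

$$\Delta(W,f)=\frac{\det(1+M_f^TM_f)}{\det(1+M^2)} . \tag{3.6}$$

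Put $a=(M+i)\chi$, so that $Wa=(M-i)\chi$. The condition $a_n=w(Wa)_n$ becomes

$$(M\chi)_n+v\chi_n=0,\qquad v=i\,\frac{1+w}{1-w}\in\mathbb R . \tag{3.7}$$

Thus $W^{\{n\}}$ corresponds to the Schur complement $M'$ of the $(n,n)$ entry of $M+vP_n$. Let

$$\mathcal D_f(v,\epsilon)=\det\begin{pmatrix}1-P_n+\epsilon P_n&-(M_f+vP_n)^T\\ M_f+vP_n&1-P_n+\epsilon P_n\end{pmatrix}.$$

Clearly $\mathcal D_f(0,1)=\det(1+M_f^TM_f)$. Eliminating the two copies of $n$ gives $\mathcal D_f(v,0)=(M_{nn}+v)^2\det(1+M_f'^TM_f')$. Therefore

$$\Delta(W,f)=\frac{\mathcal D_f(0,1)}{\mathcal D_0(0,1)},\qquad \Delta(W^{\{n\}},f)=\frac{\mathcal D_f(v,0)}{\mathcal D_0(v,0)} .$$

Now eliminate all the other sites instead. Writing $M_f=\begin{pmatrix}A&p\\q^T&M_{nn}\end{pmatrix}$, we find

$$\mathcal D_f(v,\epsilon)=\det(1+A^TA)\,\big[(v+m)^2+(\epsilon+\alpha_1)(\epsilon+\alpha_2)\big],$$

where

$$m=M_{nn}-p^TA(1+A^TA)^{-1}q,\quad \alpha_1=p^T(1+AA^T)^{-1}p,\quad \alpha_2=q^T(1+A^TA)^{-1}q .$$

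Here $m$ is real and $\alpha_1,\alpha_2\ge0$. Put $z_f=m+i\sqrt{\alpha_1\alpha_2}$. At $\epsilon=0$ the bracket equals $|v+z_f|^2$. At $(v,\epsilon)=(0,1)$ it is at least $|i+z_f|^2$, since $\alpha_1+\alpha_2\ge2\sqrt{\alpha_1\alpha_2}$. For $f=0$ this is an equality, because then $\alpha_1=\alpha_2$.

Finally,

$$\frac{v+z_f}{i+z_f}=\frac{1-d_fw}{1-w},\qquad d_f=\frac{z_f-i}{z_f+i},\qquad |d_f|\le1 .$$

Combining these relations gives

$$\Delta(W^{\{n\}},f)\le\Delta(W,f)\,e^{2Y},\qquad Y=\ln\Big|\frac{1-d_fw}{1-d_0w}\Big| .$$

Jensen's formula gives $\mathbb EY=0$. Also $\mathbb Ee^{|Y|/2}\le C$, since $e^{|Y|}\le2/|1-d_fw|+2/|1-d_0w|$. Taylor's formula then gives $\mathbb Ee^{sY}\le1+Cs^2$ for $s\le1/4$. ∎

Suppose now that $\Lambda^c$ consists of two parts $I_-$ and $I_+$, with $f=0$ on $I_-$ and $f=u\ge0$ on $I_+$. Let $t=P_{I_+}W^\Lambda P_{I_-}$ be the transmission matrix, and let $T_j\in[0,1]$ be the eigenvalues of $t^*t$. Then

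$$\Delta(W^\Lambda,f)=\prod_j(1+T_j\sinh^2u)\ \ge\ \|t\|_2^2\sinh^2u . \tag{3.8}$$

To see this, write $\Delta=\det[(h+W^{\Lambda*}hW^\Lambda)/2]/\det h$ with $h=e^{2f}$. The cosine–sine decomposition reduces $W^\Lambda$ to plane rotations with squared sines $T_j$. Each rotation contributes $1+T_j(e^{2u}-1)^2/(4e^{2u})$.

For $x\in I_-$ and $y\in I_+$, block inversion gives $G_I(y,x)=\langle e_y,G_IP_{I_+}\,t\,G'e_x\rangle$. Here $G'$ is the matrix $G_{I_-}$ built from $W^\Lambda$. Apply (3.3) on $I_+$, then on $I_-$, and then use (3.8) and (3.5). We obtain

$$\mathbb E|G_I(y,x)|^s\le C\exp\Big[Cs^2|\Lambda|-s\Big(u-\tfrac12\ln\Delta(W,f)\Big)\Big],\qquad 0<s\le\tfrac14 . \tag{3.9}$$

For $u<1$ this follows directly from (3.3).

To pass from a fixed quasienergy to eigenfunctions we use a form of the Simon–Wolff argument [16]. Let $\mathcal U$ be a unitary operator on $\ell^2$ of a countable set, and fix a site $x$. For $|\alpha|=1$ put $\mathcal U_\alpha=(1+(\alpha-1)P_x)\,\mathcal U$, and let $\nu_\alpha$ be its spectral measure at $e_x$.

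**Lemma 3.** *Suppose that for almost every $\lambda$ on the circle there is $\psi_\lambda\in\ell^2$ with*

$$\psi_\lambda(x)=1,\qquad(\mathcal U\psi_\lambda)(y)=\lambda\psi_\lambda(y)\quad(y\ne x). \tag{3.10}$$

*Then $\psi_\lambda$ is unique for almost every $\lambda$. For almost every $\alpha$ the measure $\nu_\alpha$ is pure point, and the nonzero eigenprojections of $e_x$ are $\nu_\alpha(\{\lambda\})\psi_\lambda$.*

*Proof.* The rank-one formula gives $\int(1-z\bar\lambda)^{-1}d\nu_\alpha(\lambda)=(1-\bar\alpha h(z))^{-1}$, where $h$ is an analytic self-map of the disc with $h(0)=0$. We use three standard facts about such measures [17]:

- The average $\int d\alpha\,\nu_\alpha$ is the uniform measure.
- An atom of $\nu_\alpha$ at $\lambda$ forces the radial limit $h(\lambda)=\alpha$.
- If $|h|=1$ almost everywhere on the circle, then $\nu_\alpha$ is carried by $\{h=\alpha\}$.

By conservation of the norm, two distinct solutions of (3.10) differ by an eigenvector of $\mathcal U$. This gives uniqueness outside a countable set.

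For the same reason $|(\mathcal U\psi_\lambda)(x)|=1$. Hence $\psi_\lambda$ is an eigenvector of some $\mathcal U_{\alpha(\lambda)}$, and $h(\lambda)=\alpha(\lambda)$. In particular $|h|=1$ almost everywhere.

For almost every $\alpha$, the exceptional set of $\lambda$ has $\nu_\alpha$-measure zero. Every other point of $\{h=\alpha\}$ is an atom, with eigenvector $\psi_\lambda$. Uniqueness identifies the eigenprojection. ∎

Note that condition (3.10) does not involve the phase at $x$.

## IV. THE MODEL WITHOUT INTERACTION

We now prove Theorem 1. Restrict the hopping matrix $\cos\theta$ to $I=[-N,N]$, and take for $W$ the corresponding kick $K_N$. It is symmetric and unitary, and $K_N\to K$ strongly. All bounds below are uniform in $N$.

The logarithms of the singular values of $e^B$ are majorized by the eigenvalues $\kappa_j$ of $(B+B^*)/2$ [18]. Take $B=-ik(\cos\theta)_f$ and put $\delta_n=f_{n+1}-f_n$. Then $(B+B^*)/2$ is tridiagonal, with zero diagonal and off-diagonal entries of modulus $(k/2)|\sinh\delta_n|$. Since $\ln[(1+e^{2\kappa})/2]=\kappa+\ln\cosh\kappa$ is convex,

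$$\ln\Delta(K_N,f)\le\sum_j\ln\cosh\kappa_j\le\frac12\sum_j\kappa_j^2=\frac{k^2}4\sum_n\sinh^2\delta_n . \tag{4.1}$$

Taking $f_n=n$ in the same majorization gives $\|(K_N)_f\|\le e^{2k}$, and so

$$\|P_{>m}K_Ne_v\|\le e^{2k-(m-v)}. \tag{4.2}$$

Let $\Lambda$ be an interval of $L$ sites, and let $f$ rise linearly from $0$ to $1$ across it. Then (3.5), (3.8) and (4.1) give Ohm's law as an upper bound:

$$\mathbb E\|t\|_2^2\le Ck^2/L . \tag{4.3}$$

We turn this into exponential decay. Fix a source $j$, take $s=1/4$, and write $K$ for $K_N$. Define

$$G_n=G_{[-N,n]},\qquad\phi_n=P_{>n}(1+KG_n)e_j,\qquad\beta_n=\mathbb E\|\phi_n\|^s .$$

The vector $\phi_n$ depends only on the phases at sites $\le n$, and $\beta_n\le C$ by (3.4). For $n'\ge n$ the resolvent identity reads $G_{n'}e_j=G_ne_j+G_{n'}\phi_n$. Together with (3.3), it gives

$$\phi_{n'}=P_{>n'}(1+KG_{n'})\phi_n,\qquad \mathbb E|G_n(v,j)|^s\le C\beta_{v-1}\quad(v\le n). \tag{4.4}$$

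Take $n\ge j$ and $n'=n+2L\le N$. Put $J=(n,n+L]$ and $\Lambda=(n+L,n']$. Let $t$ be the transmission matrix across $\Lambda$, which depends only on the phases in $\Lambda$. Block inversion gives $P_{>n'}KG_{n'}P_J=tG_{n'}P_J$. Therefore

$$
\begin{aligned}
\phi_{n'}={}&tP_JG_{n'}P_J\phi_n+\sum_{v\le n}te_v\,\langle e_v,G_{n'}P_J\phi_n\rangle\\
&+\sum_{v\le n}P_{>n'}(1+KG_{n'})P_{>n+L}Ke_v\;G_n(v,j).
\end{aligned}\tag{4.5}
$$

We bound the $s$-th moment of each term. Put $\varepsilon_v=e^{2k-L-(n-v)}$.

*First term.* Apply (3.3) on $J$ and use the independence of $t$ and $\phi_n$. By (4.3) the moment is at most $C(k^2/L)^{1/8}\beta_n$.

*Second term.* We have $te_v=P_{>n'}(1+KG_\Lambda)P_{>n+L}Ke_v$. Hence $\mathbb E\|te_v\|^s\le CL\varepsilon_v^s$ by (3.4) and (4.2).

As a function of $w_v$, the vector $\phi_n$ has the form $(a+a'w_v)/(1-dw_v)$ with $|d|\le1$. Use the Cauchy–Schwarz inequality, and (3.3) on $J\cup\{v\}$ with exponent $1/2$. This gives

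$$\mathbb E_{J\cup\{v\}}|\langle e_v,G_{n'}P_J\phi_n\rangle|^s\le C(\|a\|^s+\|a'\|^s)\le C\,\mathbb E_{\{v\}}\|\phi_n\|^s .$$

The last step uses $|1-dw_v|\le2$ and the bound $\mathbb E\|a+a'w_v\|^s\ge\max(\|a\|,\|a'\|)^s$, which follows from subharmonicity. The right side is independent of the phases in $\Lambda$. The contribution of $v$ is therefore at most $CL\varepsilon_v^s\beta_n$.

*Third term.* The factor $G_n(v,j)$ is independent of the phases in $\Lambda$. Average over them using (3.4), and then use (4.2) and (4.4). The contribution of $v$ is at most $CL\varepsilon_v^s\beta_{v-1}$.

Adding the three bounds,

$$\beta_{n+2L}\le C(k^2/L)^{1/8}\beta_n+CLe^{(2k-L)/4}\sum_{m\ge0}e^{-m/4}\beta_{n-m}.$$

Choose $L=\lceil C_1\ell\rceil$. Both coefficients become as small as we wish when the numerical constant $C_1$ is large. Induction then gives $\beta_n\le Ce^{-(n-j)/(4L)}$. By (4.4) and reflection,

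$$\mathbb E|G_I(y,j)|^{1/4}\le Ce^{-|y-j|/(4L)} . \tag{4.6}$$

Fix $\lambda$ and replace $w$ by $\bar\lambda w$, which has the same law. The vector $\psi^N=G_Ie_j/G_I(j,j)$ solves (3.10) for $DK_N$ at the site $j$, and $|\psi^N(y)|\le2|G_I(y,j)|$.

By (4.6) and Fatou's lemma, the sum $\sum_ye^{|y-j|/(8L)}|\psi^N(y)|^{1/4}$ has a lower limit with mean at most $C\ell$. Along a subsequence attaining this lower limit, the $\psi^N$ have a limit point in $\ell^2$. It is a solution $\psi_\lambda$ of (3.10) for $F$, and

$$\mathbb E|\psi_\lambda(y)|^{1/4}\le C\ell\, e^{-|y-j|/(8L)} .$$

Fubini's theorem and Lemma 3, applied at every $j$, show that the spectrum is pure point.

If $\nu$ is the spectral measure at $e_j$, Lemma 3 also gives

$$Q(j,y)=\int|\psi_\lambda(y)|\,d\nu,\qquad\int|\psi_\lambda(y)|^2d\nu\le1 .$$

By Hölder's inequality, and because the average of $\nu$ over $w_j$ is uniform,

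$$\mathbb EQ(j,y)\le\Big(\mathbb E\int|\psi_\lambda(y)|^{1/4}d\lambda\Big)^{4/7}.$$

This proves (2.4).

For (2.5), let $f$ have slope $\mu$ between $j$ and $y$ and be constant outside. Then (3.9) and (4.1) give

$$\mathbb E|G_I(y,j)|^s\le C\exp\Big[-s|y-j|\Big(\mu-\frac{k^2}8\sinh^2\mu-Cs\Big)\Big].$$

For any $\gamma'<\gamma(k)$ and small enough $s$, the mean of $\sum_y(e^{\gamma'|y-j|}|\psi^N(y)|)^s$ is therefore bounded in $N$. The same limiting argument shows that $\psi_\lambda$ decays at rate $\gamma'$. This completes the proof of Theorem 1.

## V. THE MODEL WITH INTERACTION

For the pair, the effective hopping matrix contains resonant denominators, so it is not uniformly bounded. We replace (4.1) by a sum rule that is linear in this matrix.

**Lemma 4.** *If $M$ is a finite real symmetric matrix and $W=(M-i)(M+i)^{-1}$, then*

$$\ln\Delta(W,f)\le\pi\max_{0\le\tau\le1}\big\|[f,[f,M_{\tau f}]]\big\|_1 . \tag{5.1}$$

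*Proof.* Put

$$\mathcal M(\tau)=\begin{pmatrix}0&M_{\tau f}\\M_{\tau f}^T&0\end{pmatrix},\qquad\mathcal F=\begin{pmatrix}f&0\\0&-f\end{pmatrix},\qquad\Phi(\tau)=\ln|\det(\mathcal M+i)| .$$

The function $\Phi$ is even, and $\ln\Delta=\Phi(1)-\Phi(0)$ by (3.6). We have $\mathcal M'=\mathcal F\mathcal M+\mathcal M\mathcal F$ and ${\rm tr}\,\mathcal F=0$. Hence $\Phi'={\rm Re}\,[-2i\,{\rm tr}\,\mathcal F(\mathcal M+i)^{-1}]$.

Differentiate again, and use an eigenbasis of $\mathcal M(\tau)$ with eigenvalues $\sigma_a=\tan\vartheta_a$, $|\vartheta_a|<\pi/2$. This gives

$$\Phi''=2\sum_{a,a'}|\mathcal F_{aa'}|^2\frac{(\sigma_a+\sigma_{a'})^2}{(1+\sigma_a^2)(1+\sigma_{a'}^2)}=2\sum_{a,a'}|\mathcal F_{aa'}|^2\sin^2(\vartheta_a+\vartheta_{a'}).$$

The modulus of the sine is at most $|\sigma_a+\sigma_{a'}|$ and at most $|\vartheta_a+\vartheta_{a'}|$. These two sums have the same sign. Therefore

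$$\Phi''\le2\sum_{a,a'}|\mathcal F_{aa'}|^2(\sigma_a+\sigma_{a'})(\vartheta_a+\vartheta_{a'})=2\,{\rm tr}\,(\mathcal M''\arctan\mathcal M)\le\pi\|\mathcal M''\|_1 .$$

Since $\|\mathcal M''\|_1=2\|[f,[f,M_{\tau f}]]\|_1$, integrating twice proves (5.1). ∎

### The free pair

Conjugation by a diagonal unitary replaces $F$ by $D^{1/2}KD^{1/2}$ and leaves the interaction unchanged. We may thus assume that $S_0=F\otimes F$ is a symmetric matrix. Fix $\lambda$ on the circle and put

$$G^0=(1-\bar\lambda S_0)^{-1},\qquad M=i(2G^0-1).$$

The operator $M$ is a real function of a symmetric unitary, so its matrix is real and symmetric.

A common rotation of the $w_n$ rotates the spectrum of $S_0$. Hence the law of $M$ does not depend on $\lambda$, up to conjugation by diagonal signs. In estimating probabilities we may therefore take $\lambda$ uniformly distributed.

Let $|x-y|=\max_i|x_i-y_i|$. The spectral measure of $S_0$ between $e_x$ and $e_y$ has total variation at most

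$$2\,[Q(x_1,y_1)Q(x_2,y_2)+Q(x_1,y_2)Q(x_2,y_1)].$$

We have $Q\le1$, and each product contains a factor whose arguments are at least $|x-y|$ apart. So (2.4) and (3.2) give

$$\mathbb E|G^0(y,x)|^{1/2}\le C\ell\,e^{-|x-y|/\ell'},\qquad\ell'=C\ell . \tag{5.2}$$

More precisely, they give this bound uniformly for $(1-r\bar\lambda S_0)^{-1}$, $r<1$. Summing over $y$ and using Fatou's lemma shows that every $e_x$ is almost surely in the domain of $G^0$. The bound then passes to $r=1$.

### The cost of the weight

Put $r=\lceil C_2\ell\ln(R\ell)\rceil\ge\ell'$, with a large numerical constant $C_2$. Let $f$ be a function on $X$ that depends only on $x_1$, with increments $|\delta_n|\le1/r$. Let $M_Y$ be the restriction of $M$ to a finite set $Y\subset X$, and let $Y_n=\{x\in X:|x_1-n|\le2r\}$.

We claim that for $0\le\tau\le1$

$$\big\|[f,[f,(M_Y)_{\tau f}]]\big\|_1\le\sum_n\delta_n^2Z_n, \tag{5.3}$$

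where

$$Z_n=4e^2r\,\|M_{Y_n}\|_1+2\sum_{\substack{x,y\in X,\ x_1\le n<y_1\\ y_1-x_1>r}}(y_1-x_1)\,e^{(y_1-x_1)/r}\,|M(x,y)| . \tag{5.4}$$

Indeed, for $x_1<y_1$ the number $(f_y-f_x)^2$ is the sum of $\delta_n\delta_{n'}$ over $n,n'\in[x_1,y_1)$. For $n\le n'$, the coefficient of $\delta_n\delta_{n'}$ in the double commutator therefore consists of two blocks of $(M_Y)_{\tau f}$. One has $x_1\le n$ and $y_1>n'$, and the other is in the transposed position.

Split each block into two parts.

- The part with $n-r\le x_1$ and $y_1\le n+r$ is empty unless $n'-n<r$. Its trace norm is at most $e^2\min(\|M_{Y_n}\|_1,\|M_{Y_{n'}}\|_1)$.
- The remaining entries have $y_1-x_1>r$. We bound their trace norm by the sum of their moduli.

Using $|\delta_n\delta_{n'}|\le(\delta_n^2+\delta_{n'}^2)/2$ and summing over $n'$ gives (5.3).

We need no moments of $Z_n$, only its median.

**Lemma 5.** *With $Z_*=CR\ell^2\ln^3(R\ell)$ one has $\mathbb P(Z_n\le Z_*)\ge1/2$.*

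*Proof.* By (5.2), the mean square root of the sum in (5.4) is at most

$$CR^2\ell\sum_{d>r}d^{3/2}e^{-d/(2\ell')} .$$

This is below $1/8$ when $C_2$ is large. The sum therefore exceeds $1$ with probability at most $1/8$.

For the first term write $Y=Y_n$, so that $|Y|\le CRr$. Let $\Pi_\alpha$ run over the products $P_a\otimes P_{a'}$, and put $p_\alpha=\sum_{x\in Y}\|\Pi_\alpha e_x\|^2$. Then

$$\|M_Y\|_1\le\sum_\alpha|m_\alpha|\,p_\alpha,\qquad\sum_\alpha p_\alpha=|Y|,$$

where $m_\alpha$ is the corresponding eigenvalue of $M$. At fixed $D$ and uniform $\lambda$, each $m_\alpha$ is a standard Cauchy variable. No independence between them is needed.

Put $\Theta=\sum_\alpha p_\alpha^{1/2}$ and $\mathcal N_n=\sum_a\|P_ae_n\|\le\sum_mQ(n,m)$. From (2.4), $Q\le1$ and Minkowski's inequality we get $\mathbb E\mathcal N_n^2\le C\ell^3$. Since $\Theta\le2\sum_{x\in Y}\mathcal N_{x_1}\mathcal N_{x_2}$, we have $\Theta\le C|Y|\ell^3$ except with probability $1/8$.

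By a union bound, $|m_\alpha|\le8|Y|/p_\alpha$ for all $\alpha$, except with probability $1/8$. Truncate the $m_\alpha$ at these values. The $\lambda$-average of the truncated sum is at most

$$\sum_\alpha p_\alpha\ln\Big(1+\frac{8|Y|}{p_\alpha}\Big)\le2|Y|\ln\sum_\alpha\frac{p_\alpha}{|Y|}\Big(1+\frac{8|Y|}{p_\alpha}\Big)^{1/2}\le2|Y|\ln(1+3\Theta),$$

by concavity of the logarithm. The truncated sum exceeds eight times this value with probability at most $1/8$.

Outside these four events, $Z_n\le CRr^2\ln(R\ell)\le Z_*$. ∎

### Decay along the strip

Let $S_N$ be the operator (2.2) with the interaction kept only on $I=\{y\in X:|y_1|\le N\}$. Fix $x\in I$. For $\chi$ supported in $I$, put

$$a=(M+i)\chi=2iG^0\chi,\qquad\text{so that}\qquad\bar\lambda S_0a=(M-i)\chi .$$

The equation $(S_Na)(y)=\lambda a(y)$ holds automatically outside $I$. On $I$, as in (3.7), it becomes

$$((M_I+V)\chi)(y)=0,\qquad V_y=i\,\frac{1+e^{i\eta_y}}{1-e^{i\eta_y}} .$$

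The law (2.3) is the harmonic measure seen from $\rho_y$. By conformal invariance,

$$V_y=V_y^0+v_y/g_y,$$

where the $V_y^0$ are real constants and the $v_y$ are independent standard Cauchy variables.

Let $\hat g={\rm diag}(g_y)$. At fixed $D$ we apply Section III to

$$\tilde M=\hat g^{1/2}(M_I+V^0)\hat g^{1/2},\qquad W=\frac{\tilde M-i}{\tilde M+i},$$

with the uniform phase factors $(v_y-i)/(v_y+i)$. Direct inversion gives

$$2iG_I=(v-i)-(v-i)(\tilde M+v)^{-1}(v-i).$$

The real vector $\chi=(M_I+V)^{-1}e_x$ therefore obeys $|\chi(y)|\le2g|G_I(y,x)|$ for $y\ne x$. The corresponding $a$ satisfies ${\rm Im}\,a(x)=\chi(x)$ and ${\rm Re}\,a(x)+V_x\,{\rm Im}\,a(x)=1$.

Put $\chi^N=\chi/a(x)$. Then $\psi^N=2iG^0\chi^N$ solves (3.10) for $S_N$, and

$$|\chi^N(x)|\le1,\qquad|\chi^N(y)|\le2g(1+|V_x|)\,|G_I(y,x)|\quad(y\ne x). \tag{5.5}$$

Call $n$ good if $Z_n\le Z_*$, and put

$$\mu=(r+\pi gZ_*)^{-1}.$$

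Choose $\delta_n=\mu$ at the good $n$ between $x_1$ and $y_1$, and $\delta_n=0$ elsewhere. The weight is thus flat near strong resonances. It depends on $D$ and $\lambda$, but not on $\eta$.

If there are $q$ such good $n$, the total rise is $u=\mu q$. The diagonal matrices $\hat g$ and $V^0$ commute with $f$, so (5.1) and (5.3) give

$$\ln\Delta(W,f)\le\pi gZ_*\mu^2q\le\mu q .$$

The sequence $Z_n$ is stationary and ergodic, because it is a shift-covariant function of the $w_n$. By Lemma 5 and Birkhoff's theorem, almost surely $q\ge|x_1-y_1|/3$ at all large distances. The threshold does not depend on $N$.

Now use (3.9) with $|\Lambda|\le R|x_1-y_1|$ and $s=c\mu/R$. Since $G_I$ is symmetric, the order of $x$ and $y$ does not matter. At these distances,

$$\mathbb E_\eta|G_I(y,x)|^s\le C\,e^{-s\mu|x_1-y_1|/8}. \tag{5.6}$$

Hence the $\eta$-average of $\sum_y(e^{\mu|y_1|/10}|G_I(y,x)|)^s$ is bounded in $N$. By Fatou's lemma and (5.5), almost surely there is a subsequence along which

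$$|\chi^N(y)|\le A\,e^{-\mu|y_1|/10}.$$

Here and below $A$ denotes finite random constants independent of $N$ and $y$.

### Eigenfunctions

By (5.2), the sum

$$\sum_{z\in X}\sum_y\big[(1+|z_1|)^{-4}e^{|y-z|/\ell'}|G^0(y,z)|\big]^{1/2}$$

has finite mean. So almost surely $|G^0(y,z)|\le A(1+|z_1|)^4e^{-|y-z|/\ell'}$ for all $z\in X$ and all $y$.

For $z\in X$ we have both $|y-z|\ge|y_1-z_1|$ and $|y-z|\ge(y_2-y_1-b)/2$. Also $\mu\le1/\ell'$. Summing over $z$ in $\psi^N=2iG^0\chi^N$ gives, along the subsequence,

$$|\psi^N(y)|\le A\exp\Big(-\frac{\mu|y_1|}{11}-\frac{y_2-y_1}{4\ell'}\Big)\le A\exp\Big(-\frac{\mu|y_1+y_2|}{22}-\frac{y_2-y_1}{5\ell'}\Big). \tag{5.7}$$

A further subsequence converges in $\ell^2$. Since $S_N\to S$ strongly, the limit solves (3.10) for $S$, and it obeys (5.7).

This holds almost surely for each $\lambda$. By Fubini's theorem it holds almost surely for almost every $\lambda$. The law of $\eta_x$ is absolutely continuous, so Lemma 3 applies at every $x\in X$.

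Thus $\mathcal H_X$ is spanned by eigenfunctions obeying (5.7). Gram–Schmidt orthogonalization within each eigenspace preserves this bound. Since $1/\mu\le C(\ell+gR\ell^2)\ln^3(R\ell)$, we obtain (2.6).

Finally, if $\Psi\perp\mathcal H_X$, then $S\Psi$ vanishes on $X$, and so $S\Psi=S_0\Psi$. The complement of $\mathcal H_X$ therefore reduces $S_0$, whose spectrum is pure point by Theorem 1. This completes the proof of Theorem 2.

## VI. CONCLUSIONS AND DISCUSSIONS

In the model (2.2) the interaction cannot delocalize the pair, for any kick strength and any finite radius. Because the spectrum is pure point, every initial state stays in a bounded region of momenta for all times, up to an arbitrarily small probability.

For the uniform on-site interaction, the decay length along the diagonal is at most $Ck^4\ln^3k$ at large $k$, and across it at most $Ck^2$. The exponents $\alpha_\pm$ in $l^\pm\sim l_1^{\alpha_\pm}$, which were fitted in [1], therefore satisfy $\alpha_+\le2$ and $\alpha_-\le1$ in our model. The values $2$ and $1$ are the predicted ones.

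The dependence on the interaction strength also has the form (1.1). For real $\rho_x=\rho\in[0,1)$, the number $g=(1-\rho)/(1+\rho)$ lies between one quarter and one half of $\mathbb E|e^{i\eta}-1|^2$. It thus plays the role of $U^2$. For one rotator, the bound $1/\gamma(k)\simeq k^2/2$ is twice the eigenfunction length found in [4].

Section V uses only three properties of the rotation phases: they are stationary and ergodic, their law is invariant under a common shift, and $F$ has pure point spectrum with the bound (2.4). The phases $Tn^2/2+\beta n+\beta'$ have the first two properties when $T/2\pi$ is irrational and $\beta,\beta'$ are uniform. A proof of the third for them, with some length $\ell$, would give Theorem 2 with that length.

Several questions remain open.

- We have no lower bound on $l_c$, so the enhancement itself still rests on heuristic and numerical evidence.
- A strictly constant $U\ne0$ is not covered, since $g$ diverges as the noise width $\Gamma$ tends to zero.
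- For $R\gg1$ our bound is linear in $R$, but it is larger than the estimate $l_1(l_1+R)$ suggested in [1].
- We do not control the constants $C_\Psi$ in (2.6), which would be needed to bound the second moments of the pair uniformly in time.

## References

[1] F. Borgonovi and D. L. Shepelyansky, Nonlinearity **8**, 877 (1995); cond-mat/9503075.

[2] G. Casati, B. V. Chirikov, F. M. Izrailev and J. Ford, Lect. Notes Phys. **93**, 334 (1979); B. V. Chirikov, F. M. Izrailev and D. L. Shepelyansky, Sov. Sci. Rev. C **2**, 209 (1981).

[3] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[4] D. L. Shepelyansky, Phys. Rev. Lett. **56**, 677 (1986).

[5] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994); Y. Imry, Europhys. Lett. **30**, 405 (1995).

[6] F. von Oppen, T. Wettig and J. Müller, Phys. Rev. Lett. **76**, 491 (1996).

[7] D. O. Krimer, R. Khomeriki and S. Flach, arXiv:1105.2637; K. M. Frahm, arXiv:1602.08257; D. Thongjaomayum, A. Andreanov, T. Engl and S. Flach, arXiv:1908.06643.

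[8] V. Chulaevsky and Y. Suhov, Commun. Math. Phys. **289**, 701 (2009); M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009); T. Ekanga, arXiv:1312.4180.

[9] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[10] Y. Shi and L. Wen, arXiv:2611.18320.

[11] H. Jiang and Y. Shi, arXiv:2611.02724.

[12] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, 23 September 2026, github.com/openai/math.

[13] R. Drogin, *Localization of one-dimensional random band matrices*, preprint (2025); J. Yin, arXiv:2611.09776.

[14] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001); M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. **163**, 343 (2006).

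[16] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); M. Combescure, J. Stat. Phys. **59**, 679 (1990).

[17] J. A. Cima, A. L. Matheson and W. T. Ross, *The Cauchy Transform* (American Mathematical Society, 2006), Chaps. 3 and 9.

[18] J. E. Cohen, Linear Algebra Appl. **111**, 25 (1988); R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. IX.3.
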